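\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[A sharp Weinstock inequality for annuli]{A sharp Weinstock inequality for annuli and the spectral stability of the critical catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can the first Steklov eigenvalue of a Riemannian annulus be when the lengths of both boundary curves are given? Fraser and Schoen answered this for rotationally symmetric metrics, and later found the maximum over all metrics when only the total length is given. We answer it for all metrics and all pairs of lengths, and determine the maximizers.

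The proof is a direct monotonicity argument, and it keeps track of the error. As a consequence, we obtain a quantitative form of the theorem that the critical catenoid maximizes the normalized first eigenvalue, with optimal exponents and in the optimal Sobolev norm.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

This article concerns the first Steklov eigenvalue of surfaces with two boundary components. We find its sharp upper bound in terms of the two boundary lengths, and we measure how close to a maximizer an annulus must be if it almost attains the bound.

Let $(\Sigma,g)$ be a smooth compact connected Riemannian surface with boundary, let $\mu$ be the length measure on $\partial\Sigma$, and let $L=\mu(\partial\Sigma)$. For a scalar or vector valued function $u$ of class $H^1$, we write
\begin{equation*}
E(u)=\int_\Sigma|\nabla u|^2 \quad\text{and}\quad \Var(u)=\min_{c}\int_{\partial\Sigma}|u-c|^2\,d\mu .
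\end{equation*}
The first non-zero Steklov eigenvalue $\sigma_1$ is the largest number such that
\begin{equation}\label{eq-poincare}
\sigma_1\Var(u)\leq E(u)\quad\text{for all }u .
\end{equation}
It depends only on the conformal class of $g$ and on $\mu$. Weinstock \cite{Wei} proved that $\sigma_1L\leq 2\pi$ if $\Sigma$ is a disk.

The models for annuli are the following. Let $S^1=\R/2\pi\Z$, and let $\tau_1,\tau_2>0$ satisfy
\begin{equation}\label{eq-tau}
\tau_1+\tau_2=\coth\tau_1+\coth\tau_2 .
\end{equation}
We call $(\Sigma,g)$ a \emph{catenoidal annulus} if, for such a pair, it is conformal to the flat cylinder $[-\tau_1,\tau_2]\times S^1$ by a map that takes $\mu$ to $c\tanh\tau_1\,d\theta$ on the first boundary circle and to $c\tanh\tau_2\,d\theta$ on the second, for some constant $c>0$. Each ratio of boundary lengths corresponds to exactly one pair $(\tau_1,\tau_2)$. Equal lengths correspond to $\tau_1=\tau_2=\tau_*$, where $\tau_*\approx 1.1997$ solves $\tau_*=\coth\tau_*$. This is the case of the critical catenoid, the free boundary minimal annulus of revolution in the unit ball of $\R^3$.

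Our first result is the following.

\begin{thm}\label{thm-A}
Let $(\Sigma,g)$ be an annulus whose boundary components have lengths $L_1$ and $L_2$, and let $\ell_j=\sigma_1L_j/2\pi$. Then $\ell_1,\ell_2<1$ and
\begin{equation}\label{eq-main}
\artanh\ell_1+\artanh\ell_2\leq\frac1{\ell_1}+\frac1{\ell_2}.
\end{equation}
Equality holds if and only if $(\Sigma,g)$ is a catenoidal annulus.
\end{thm}

The difference between the two sides of (\ref{eq-main}) is monotone in $\sigma_1$. The theorem thus says that, for any given $L_1$ and $L_2$, the maximizers of $\sigma_1$ are exactly the catenoidal annuli. The bound becomes Weinstock's as $L_2/L_1\to0$. Maximizing it over the ratio $L_2/L_1$, we recover the inequality
\begin{equation}\label{eq-FS}
\sigma_1L\leq\frac{4\pi}{\tau_*}
\end{equation}
of Fraser and Schoen \cite{FraSch2}.

Our second result estimates the deficit in (\ref{eq-FS}). An annulus is conformal to $[0,T]\times S^1$ for a unique $T>0$, which we call its modulus. Let $(y,\vartheta)$ be the coordinates on this cylinder, let $\Gamma_1=\{y=0\}$ and $\Gamma_2=\{y=T\}$, and define
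\begin{equation*}
m_j(k)=\frac1{L_j}\int_{\Gamma_j}e^{-ik\vartheta}\,d\mu\quad\text{and}\quad D_j=\sum_{k=1}^\infty\frac{|m_j(k)|^2}{k}.
\end{equation*}
Up to a constant factor, $D_j$ is the squared $H^{-1/2}$ distance between the normalized length measure of $\Gamma_j$ and the uniform measure.

\begin{thm}\label{thm-B}
There is an absolute constant $c>0$ such that every Riemannian annulus satisfies
\begin{equation*}
\frac{4\pi}{\tau_*}-\sigma_1L\;\geq\; c\,\min\bigg\{1,\ |T-2\tau_*|+\Big(\frac{L_1-L_2}{L}\Big)^2+D_1+D_2\bigg\}.
\end{equation*}
\end{thm}

Observe that the modulus enters to the first power. None of the exponents can be lowered, and the weight $1/k$ cannot be replaced by one of larger order; see Section \ref{sect-sharp}.

Theorem \ref{thm-A} also restricts each pair of boundary curves of a surface of genus zero. Chodosh and Gianocca \cite{ChoGia} proved that $\sigma_1=1$ for every properly embedded free boundary minimal surface of genus zero in the unit ball of $\R^3$. Combining the two results, we obtain:

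\begin{cor}\label{cor-fbms}
Inequality (\ref{eq-main}) holds for any two boundary components of a compact orientable surface of genus zero, and it is strict if there is a third component. In particular, the lengths of any two boundary curves of a properly embedded free boundary minimal surface of genus zero in the unit ball of $\R^3$ satisfy
\begin{equation*}
\artanh\frac{L_1}{2\pi}+\artanh\frac{L_2}{2\pi}\leq\frac{2\pi}{L_1}+\frac{2\pi}{L_2}.
\end{equation*}
\end{cor}

The problem with a prescribed ratio of lengths was studied by Fraser and Schoen in \cite{FraSch1}. They solved it among rotationally symmetric metrics, where the catenoidal annuli appear as the maximizers. They also proved (\ref{eq-FS}) for general metrics whose modulus is large enough in terms of the ratio. The proof of (\ref{eq-FS}) for all metrics in \cite{FraSch2} is indirect. A maximizing metric is shown to exist and to be regular, it gives a free boundary minimal annulus immersed by first eigenfunctions, and such an annulus is shown to be the critical catenoid. The last step is also an ingredient of the recent proofs that the critical catenoid is the only embedded free boundary minimal annulus in the ball, see \cite{ChoGia} and the work of Parise and Zhu \cite{ParZhu}. Inequality (\ref{eq-FS}) is not sharp for any ratio other than one.

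Stability for the disk was studied by Bucur and Nahon \cite{BucNah}. They showed that the deficit in Weinstock's inequality controls the boundary density in $H^{-1/2}$, although it does not control the shape of a planar domain. For the Laplace operator on closed surfaces, stability of maximal metrics was established by Karpukhin, Nahon, Polterovich, and Stern \cite{KNPS}. We refer to the survey \cite{CGGS} for further background. To our knowledge, neither the sharp bound for unequal lengths nor a quantitative form of (\ref{eq-FS}) was known.

Our proofs use no existence theory. We attach a half-cylinder to each boundary curve of $\Sigma$ along its arc-length parametrization. We then map the resulting surface conformally onto a piece of catenoid extended by two exterior cones. A monotonicity formula on the half-cylinders shows that this map is a good test map, and no balancing argument is needed. Exterior cones were attached to minimal surfaces by Ekholm, White, and Wienholtz \cite{EWW}, following Gromov. Trigonometric functions of arc-length were used as boundary data by Hersch, Payne, and Schiffer \cite{HPS}. Our monotone quantity is of the type introduced by Weiss \cite{Weiss}, and we integrate it by the method of {\L}ojasiewicz and Simon \cite{Sim}, which in this setting gives exactly the constant that we need.

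\section{The inequality for prescribed boundary lengths}\label{sect-inequality}

This section contains the proof of inequality (\ref{eq-main}), in three steps. First we describe the catenoidal annuli and their conical extensions. Next we construct the test map. Finally, we prove the monotonicity formula and estimate the eigenvalue. Throughout, $j\in\{1,2\}$, $\epsilon_1=-1$, and $\epsilon_2=1$. We identify $\R^3$ with $\C\times\R$.

\subsection{The catenoidal annuli and their conical extensions}\label{sect-model}

The function $\psi(x)=\artanh x-1/x$ is an increasing diffeomorphism from $(0,1)$ onto $\R$, with
\begin{equation*}
\psi'(x)=\frac1{x^2(1-x^2)} .
\end{equation*}
In terms of $\alpha_j=\tanh\tau_j$, equation (\ref{eq-tau}) reads $\psi(\alpha_1)+\psi(\alpha_2)=0$. Its solutions are therefore parametrized by $a\in\R$ through
\begin{equation*}
\alpha_j=\psi^{-1}(\epsilon_ja).
\end{equation*}
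The ratio $\alpha_2/\alpha_1$ increases from $0$ to $\infty$ with $a$. We write
\begin{equation*}
T_a=\tau_1+\tau_2=\frac1{\alpha_1}+\frac1{\alpha_2}\quad\text{and}\quad\Lambda_a=2\pi(\alpha_1+\alpha_2).
\end{equation*}
Both are smooth even functions of $a$, with $T_0=2\tau_*$ and $\Lambda_0=4\pi/\tau_*$.

\begin{lemma}\label{lem-model}
\begin{enumerate}
\item[(a)] The cylinder $[-\tau_1,\tau_2]\times S^1$, with coordinates $(t,\theta)$ and boundary measure $\alpha_j\,d\theta$ on $\{t=\epsilon_j\tau_j\}$, has $\sigma_1=1$. The first eigenspace is spanned by the components of
\begin{equation*}
X(t,\theta)=(e^{i\theta}\cosh t,\ t-a).
\end{equation*}
\item[(b)] The function $a\mapsto\Lambda_a$ is strictly decreasing on $[0,\infty)$, and its second derivative at $a=0$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $X$ is harmonic. Since $\epsilon_j\tau_j-a=\epsilon_j/\alpha_j$, we have
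\begin{equation}\label{eq-steklov}
\epsilon_j\,\partial_tX=\alpha_jX\quad\text{on }\{t=\epsilon_j\tau_j\}.
\end{equation}
Hence its components are eigenfunctions with eigenvalue one. We now separate variables. The harmonic functions that do not depend on $\theta$ are spanned by the eigenfunctions $1$ and $t-a$. For a mode $f(t)e^{ik\theta}$ with $f$ real and $k\neq0$, we have
\begin{equation*}
\int_{-\tau_1}^{\tau_2}(f'^2+k^2f^2)\,dt-\sum_j\alpha_jf(\epsilon_j\tau_j)^2=\int_{-\tau_1}^{\tau_2}\big((f'-f\tanh t)^2+(k^2-1)f^2\big)\,dt .
\end{equation*}
This is non-negative. For $f\neq0$, it vanishes only if $k=\pm1$ and $f$ is a multiple of $\cosh t$. Part (a) follows.

The formula for $\psi'$ gives
\begin{equation*}
\frac{d\Lambda_a}{da}=2\pi(\alpha_2^2-\alpha_1^2)(1-\alpha_1^2-\alpha_2^2).
\end{equation*}
The factor $\alpha_2^2-\alpha_1^2$ vanishes at $a=0$ and has positive derivative. It remains to check that $\alpha_1^2+\alpha_2^2>1$, which is equivalent to $\sinh\tau_1\sinh\tau_2>1$. If this failed, we would have $\coth\tau_1>1/\sinh\tau_1\geq\sinh\tau_2>\tau_2$, and likewise $\coth\tau_2>\tau_1$. This contradicts (\ref{eq-tau}).
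\end{proof}

By (\ref{eq-steklov}), the catenoid $X$ is tangent to the cones from the origin over its two boundary circles. We extend $X$ to $\R\times S^1$ along these cones:
\begin{equation*}
X(t,\theta)=e^{\alpha_j(\epsilon_jt-\tau_j)}X(\epsilon_j\tau_j,\theta)\quad\text{for }\epsilon_jt\geq\tau_j .
\end{equation*}
The extended map is of class $C^1$ and conformal. Its conformal factor $\lambda(t)=|\partial_tX|=|\partial_\theta X|$ equals $\cosh t$ on $[-\tau_1,\tau_2]$, and
\begin{equation*}
\lambda(t)=e^{\alpha_j(\epsilon_jt-\tau_j)}\cosh\tau_j=\alpha_j|X|\quad\text{for }\epsilon_jt\geq\tau_j .
\end{equation*}
The $\C$-component of $X$ is $\lambda(t)e^{i\theta}$. The function $|X|^2$ depends only on $t$ and is of class $C^2$. The two properties that we need can be read off these formulas:
\begin{equation}\label{eq-two-properties}
\log\lambda\text{ is convex on }\R,\quad\text{and}\quad\frac{d^2}{dt^2}|X|^2=4\lambda^2 .
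\end{equation}

\subsection{Half-cylinders and the test map}\label{sect-test}

Let $(\Sigma,g)$ be an oriented annulus with boundary components $\Gamma_1$ and $\Gamma_2$. We choose $a$ so that $\alpha_2/\alpha_1=L_2/L_1$, and we scale $g$ so that
\begin{equation}\label{eq-normalization}
L_j=2\pi\alpha_j .
\end{equation}
Then $\ell_j=\sigma_1\alpha_j$, and our goal is to prove that $\sigma_1\leq1$. Note that $L=\Lambda_a$ and $L_1L_2/L=2\pi/T_a$.

Parametrize $\Gamma_j$, with its boundary orientation, by $\varphi\in S^1$ in such a way that $d\mu=\alpha_j\,d\varphi$. Attach to it the half-cylinder
\begin{equation*}
C_j=[0,\infty)\times S^1,\quad\text{with the metric }\alpha_j^2(ds^2+d\varphi^2).
\end{equation*}
We denote the resulting surface by $\widehat\Sigma$. In Fermi coordinates around $\Gamma_j$ its metric is Lipschitz, so it admits isothermal coordinates of class $C^1$. Thus $\widehat\Sigma$ is a Riemann surface, and $\zeta=s+i\varphi$ is a holomorphic coordinate in the interior of $C_j$. By adding the points $e^{-\zeta}=0$ we obtain a sphere. Therefore there is a conformal diffeomorphism of class $C^1$
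\begin{equation*}
w=t+i\theta:\widehat\Sigma\to\R\times S^1
\end{equation*}
such that $\epsilon_jt\to\infty$ at the end of $C_j$.

On $C_j$, the function $e^{-\epsilon_jw}$ is a univalent function of $e^{-\zeta}$ in the unit disk, and it vanishes at the origin. After shifting the origin of $\varphi$, we can write
\begin{equation}\label{eq-expansion}
\epsilon_jw=\zeta+b_j+h_j\quad\text{on }C_j ,
\end{equation}
where $b_j\in\R$ and $h_j$ is a power series in $e^{-\zeta}$ without constant term. Adding a real constant to $w$ increases one of the $b_j$ and decreases the other. We fix this constant by requiring that
\begin{equation}\label{eq-R}
\alpha_1(b_1-\tau_1)=\alpha_2(b_2-\tau_2)=:\log R .
\end{equation}

From now on, $c$, $C$, and $\eta$ denote positive constants that depend only on an upper bound for $|a|$.

\begin{lemma}\label{lem-koebe}
\begin{enumerate}
\item[(a)] On $\Sigma$ we have $-b_1-\log4\leq t\leq b_2+\log4$.
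\item[(b)] We have $R\geq c$, and there is $s_0\in[1,C]$ such that $\epsilon_jt\geq\tau_j$ on $C_j\cap\{s\geq s_0\}$.
\item[(c)] If $\sigma_1\geq1/2$, then $R\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $z=e^{-\zeta}$, $f=e^{-\zeta-h_j}$ is univalent in the unit disk, with $f(0)=0$ and $f'(0)=1$. By Koebe's theorems, its image contains the disk of radius $1/4$ around the origin, and $|f(z)|\leq|z|(1-|z|)^{-2}$; see Chapter 2 of \cite{Dur}. The first fact says that the image under $w$ of the interior of $C_j$ contains $\{\epsilon_jt>b_j+\log4\}$, which proves (a).

Let $b=b_1+b_2$. By (a) we have $b\geq-2\log4$, and by (\ref{eq-R}) we have $b=T_a(1+\log R)$. Hence $R\geq c$ and $b_j\geq-C$. The bound on $|f|$ gives $\epsilon_jt\geq s+b_j-1$ for $s\geq1$, and (b) follows.

By (\ref{eq-expansion}), the $\mu$-average of $t$ over $\Gamma_j$ is $\epsilon_jb_j$. Thus $\Var(t)\geq b^2L_1L_2/L$. On the other hand, $E(t)$ is the flat area of $w(\Sigma)$, which is at most $2\pi(b+2\log4)$. Now (\ref{eq-poincare}) gives $\sigma_1b^2\leq T_a(b+2\log4)$, and this implies (c).
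\end{proof}

We define the test map $V:\widehat\Sigma\to\R^3$ and the boundary datum $\gamma:\partial\Sigma\to\R^3$ by
\begin{equation*}
V=\frac1R\,X\circ w\quad\text{and}\quad\gamma(\varphi)=X(\epsilon_j\tau_j,\epsilon_j\varphi)=\Big(e^{i\epsilon_j\varphi}\cosh\tau_j,\ \frac{\epsilon_j}{\alpha_j}\Big)\ \text{ on }\Gamma_j .
\end{equation*}
The map $V$ need not have zero average on $\partial\Sigma$. However, since $d\mu=\alpha_j\,d\varphi$, we do have
\begin{equation}\label{eq-balanced}
\int_{\partial\Sigma}\gamma\,d\mu=0 .
\end{equation}
By (\ref{eq-expansion}), (\ref{eq-R}), and part (b) of Lemma \ref{lem-koebe},
\begin{equation}\label{eq-far}
V=e^{\alpha_j(s+\re h_j)}\,\gamma(\varphi+\im h_j)\quad\text{on }C_j\cap\{s\geq s_0\}.
\end{equation}
Finally, (\ref{eq-two-properties}) and the conformality of $w$ imply that
\begin{equation}\label{eq-laplacian}
\Delta|V|^2=2|\nabla V|^2
\end{equation}
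in the interiors of $\Sigma$, $C_1$, and $C_2$.

\subsection{The monotonicity formula}\label{sect-monotonicity}

Let us work on one half-cylinder and omit the index $j$. We write $\|\cdot\|$ for the norm of $L^2(S^1,d\varphi)$, and we define
\begin{equation*}
P(s)=\|V(s,\cdot)\|^2\quad\text{and}\quad p(s)=P(s)-e^{2\alpha s}\|\gamma\|^2 .
\end{equation*}
These functions are of class $C^1$ on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$. Since $V$ is conformal, equation (\ref{eq-laplacian}) gives
\begin{equation}\label{eq-P}
P''=4\|\partial_sV\|^2 .
\end{equation}

\begin{lemma}\label{lem-p}
The functions $p$ and $p'$ tend to zero as $s\to\infty$. Moreover,
\begin{equation*}
p''\geq0\quad\text{and}\quad 0\leq p\leq-Cp' .
\end{equation*}
\end{lemma}

\begin{proof}
We have $|\partial_sV|=R^{-1}\lambda(t)\,|dw/d\zeta|$. Since $t$ is harmonic and $\log\lambda$ is convex, the function $\log|\partial_sV|-\alpha s$ is subharmonic. Its average over $\varphi$ is therefore a convex function of $s$. By (\ref{eq-far}), this average converges to the constant $\log(\alpha|\gamma|)$ as $s\to\infty$, so it is never smaller than this constant. Jensen's inequality yields $\|\partial_sV\|^2\geq\alpha^2e^{2\alpha s}\|\gamma\|^2$. In view of (\ref{eq-P}), this means that $p''\geq0$.

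Write $e^{\alpha h}=1+\sum_{k\geq1}d_ke^{-k\zeta}$. For $s\geq s_0$, equation (\ref{eq-far}) and Parseval's identity give
\begin{equation*}
p(s)=\|\gamma\|^2\sum_{k\geq1}|d_k|^2e^{-2(k-\alpha)s}.
\end{equation*}
Since $\alpha<1$, both $p$ and $p'$ tend to zero, and $-p'\geq2(1-\alpha)p$ on $[s_0,\infty)$. By convexity, $p\geq0$ and $p'\leq0$ everywhere. For $s\leq s_0$, convexity also gives
\begin{equation*}
p(s)\leq p(s_0)+s_0|p'(s)|\leq\Big(\frac1{2(1-\alpha)}+s_0\Big)|p'(s)| .\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{prop-monotonicity}
Let $U=e^{-\alpha s}V$ and $W=e^{-2\alpha s}(\alpha P-P'/2)$. Then $W$ is non-negative and satisfies
\begin{equation}\label{eq-monotonicity}
W'=-2\|\partial_sU\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq-loja}
W(0)\geq(1+\eta)\,\alpha\,\|V(0,\cdot)-\gamma\|^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $W=e^{-2\alpha s}(\alpha p-p'/2)$, which is non-negative by Lemma \ref{lem-p}. Using (\ref{eq-P}), we compute
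\begin{equation*}
e^{2\alpha s}\|\partial_sU\|^2=\|\partial_sV-\alpha V\|^2=\frac{P''}4-\alpha P'+\alpha^2P=\frac{p''}4-\alpha p'+\alpha^2p .
\end{equation*}
Differentiating $W$, we obtain (\ref{eq-monotonicity}).

By Lemma \ref{lem-p}, there is $\eta>0$ such that $-p'/2\geq\eta(\alpha p-p'/2)$. Since $p''\geq0$, it follows that
\begin{equation*}
\|\partial_sU\|^2\geq\alpha e^{-2\alpha s}(\alpha p-p')\geq(1+\eta)\,\alpha W .
\end{equation*}
Together with (\ref{eq-monotonicity}), this shows that
\begin{equation*}
-\big(\sqrt W\big)'=\frac{\|\partial_sU\|^2}{\sqrt W}\geq\sqrt{(1+\eta)\alpha}\;\|\partial_sU\|
\end{equation*}
as long as $W>0$. If $W$ reaches zero, then it remains zero and $U$ is independent of $s$ from that point on. In either case,
\begin{equation*}
\sqrt{W(0)}\geq\sqrt{(1+\eta)\alpha}\int_0^\infty\|\partial_sU\|\,ds .
\end{equation*}
The path $s\mapsto U(s,\cdot)$ starts at $V(0,\cdot)$, and it converges to $\gamma$ by (\ref{eq-far}). This proves (\ref{eq-loja}).
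\end{proof}

We now return to $\Sigma$. Recall that $E$ denotes the energy on $\Sigma$ only. Let
\begin{equation*}
M=\int_{\partial\Sigma}|\gamma|^2\,d\mu\quad\text{and}\quad\delta=\frac1{\sigma_1}-1 .
\end{equation*}
The number $M$ depends only on $a$.

\begin{prop}\label{prop-main}
Under the normalization (\ref{eq-normalization}), we have $\delta\geq0$. More precisely,
\begin{equation}\label{eq-close}
\eta\int_{\partial\Sigma}|V-\gamma|^2\,d\mu\leq M\delta ,
\end{equation}
and every $\Phi\in H^1(\Sigma,\R^3)$ satisfies
\begin{equation}\label{eq-almost-harmonic}
\bigg|\int_\Sigma\langle\nabla V,\nabla\Phi\rangle-\int_{\partial\Sigma}\gamma\cdot\Phi\,d\mu\bigg|\leq\sqrt{M\delta\,E(\Phi)} .
\end{equation}
\end{prop}

\begin{proof}
Consider the functional
\begin{equation*}
\mathcal F(Z)=2\int_{\partial\Sigma}\gamma\cdot Z\,d\mu-E(Z),\qquad Z\in H^1(\Sigma,\R^3).
\end{equation*}
By (\ref{eq-balanced}) and (\ref{eq-poincare}), every $Z$ satisfies
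\begin{equation}\label{eq-F-upper}
\mathcal F(Z)\leq2\sqrt{M\Var(Z)}-\sigma_1\Var(Z)\leq\frac M{\sigma_1}=M+M\delta .
\end{equation}

Next we evaluate $\mathcal F$ at $V$. Since $V$ is of class $C^1$ across $\partial\Sigma$, the divergence theorem and (\ref{eq-laplacian}) give $E(V)=\frac12\sum_jP_j'(0)$. Therefore, by (\ref{eq-loja}),
\begin{equation*}
\int_{\partial\Sigma}|V|^2\,d\mu-E(V)=W_1(0)+W_2(0)\geq(1+\eta)\int_{\partial\Sigma}|V-\gamma|^2\,d\mu .
\end{equation*}
As $2\gamma\cdot V=|\gamma|^2+|V|^2-|V-\gamma|^2$, we conclude that
\begin{equation}\label{eq-F-lower}
\mathcal F(V)\geq M+\eta\int_{\partial\Sigma}|V-\gamma|^2\,d\mu .
\end{equation}
Comparing (\ref{eq-F-upper}) with (\ref{eq-F-lower}), we obtain (\ref{eq-close}). We also obtain $\mathcal F(V+x\Phi)-\mathcal F(V)\leq M\delta$ for every $x\in\R$. Maximizing the left-hand side over $x$ gives (\ref{eq-almost-harmonic}).
\end{proof}

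\begin{proof}[Proof of Theorem \ref{thm-A}]
The statement is scale invariant, so we may assume (\ref{eq-normalization}). By Proposition \ref{prop-main} we have $\sigma_1\leq1$, and hence $\ell_j=\sigma_1\alpha_j\leq\alpha_j<1$. Since $\psi$ is strictly increasing,
\begin{equation*}
\psi(\ell_1)+\psi(\ell_2)\leq\psi(\alpha_1)+\psi(\alpha_2)=0 ,
\end{equation*}
with equality if and only if $\sigma_1=1$. This is (\ref{eq-main}). Catenoidal annuli give equality by part (a) of Lemma \ref{lem-model}.

The converse is the case $\delta=0$ of Proposition \ref{prop-stability} below, whose proof does not use the present theorem. That proposition gives $T=T_a$ and $D_1=D_2=0$. Thus $d\mu=\alpha_j\,d\vartheta$ on $\Gamma_j$, and $\Sigma$ is a catenoidal annulus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fbms}]
Suppose that $\Sigma$ has genus zero and at least three boundary components. Fill all of them, except $\Gamma_1$ and $\Gamma_2$, with disks, and extend the metric smoothly. Let $u$ be a first eigenfunction of the resulting annulus $\Sigma'$. Since $u$ is harmonic and non-constant, it has strictly less energy on $\Sigma$ than on $\Sigma'$. Its variance on $\partial\Sigma$ is at least its variance on $\partial\Sigma'$. Hence $\sigma_1(\Sigma)<\sigma_1(\Sigma')$, and the first claim follows from Theorem \ref{thm-A} and the monotonicity of $\psi$. For the minimal surfaces in the statement, $\sigma_1=1$ by Theorem 1.1 of \cite{ChoGia}.
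\end{proof}

\section{Stability of the modulus and of the boundary measure}\label{sect-stability}

We keep the notation of Section \ref{sect-inequality} and the normalization (\ref{eq-normalization}). There are now two holomorphic coordinates on $\Sigma$. One is $w=t+i\theta$, which comes from $\widehat\Sigma$. The other is $y+i\vartheta$, which identifies $\Sigma$ with $[0,T]\times S^1$ as in the introduction. In the first subsection we compare the two angles. In the second we estimate $T$ and $D_j$ and prove Theorem \ref{thm-B}. The last one contains the examples that show its sharpness.

\subsection{The first Fourier coefficient}

\begin{lemma}\label{lem-moment}
If $\delta\leq1$, then $|m_j(1)|^2\leq C\delta$ for $j=1,2$.
\end{lemma}

\begin{proof}
We have $\sigma_1\geq1/2$. The $\C$-component of $V$ is $re^{i\theta}$, where $r=\lambda(t)/R$. By Lemma \ref{lem-koebe},
\begin{equation}\label{eq-bounds}
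c\leq r\leq|V|\leq C\quad\text{on }\Sigma .
\end{equation}
The closed forms $d\theta$ and $d\vartheta$ both have period $2\pi$ along $\Gamma_2$, so $\theta-\vartheta$ lifts to a real valued function on $\Sigma$. Let $\theta_0\in\R$, and let $u$ be the truncation of $\theta-\vartheta-\theta_0$ to the interval $[-1,1]$. By continuity, we can choose $\theta_0$ so that $\int_{\partial\Sigma}u\,d\mu=0$. Then (\ref{eq-poincare}) gives
\begin{equation}\label{eq-u-boundary}
\int_{\partial\Sigma}u^2\,d\mu\leq2E(u).
\end{equation}
We claim that $E(u)\leq C\delta$. To see this, we let $I=\int_\Sigma u^2|\nabla V|^2$ and apply (\ref{eq-almost-harmonic}) twice.

First, take $\Phi=u^2V$. Since $|u|\leq1$, the bounds (\ref{eq-bounds}) give $E(\Phi)\leq C(E(u)+I)$ and
\begin{equation*}
\langle\nabla V,\nabla\Phi\rangle\geq u^2|\nabla V|^2-C|u||\nabla V||\nabla u| .
\end{equation*}
From (\ref{eq-almost-harmonic}) and (\ref{eq-u-boundary}) we obtain
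\begin{equation*}
I\leq C\sqrt{I\,E(u)}+CE(u)+C\sqrt{\delta\,(E(u)+I)} ,
\end{equation*}
and therefore
\begin{equation}\label{eq-I}
I\leq C(E(u)+\delta).
\end{equation}

Second, take $\Phi=ur^{-2}(ire^{i\theta},0)$. Again $E(\Phi)\leq C(E(u)+I)$. Since $r$ is a function of $t$, its gradient is orthogonal to $\nabla\theta$, and so
\begin{equation*}
\langle\nabla V,\nabla\Phi\rangle=r^2\langle\nabla\theta,\nabla(ur^{-2})\rangle=\langle\nabla\theta,\nabla u\rangle=|\nabla u|^2+\langle\nabla\vartheta,\nabla u\rangle
\end{equation*}
almost everywhere. The last term has integral zero, because $\nabla\vartheta$ is divergence-free and tangent to $\partial\Sigma$. Moreover, $V\cdot\Phi=0$, so that $|\gamma\cdot\Phi|\leq C|u||V-\gamma|$ on $\partial\Sigma$. Using (\ref{eq-close}), (\ref{eq-almost-harmonic}), (\ref{eq-u-boundary}), and (\ref{eq-I}), we find
\begin{equation*}
E(u)\leq C\sqrt{\delta\,E(u)}+C\sqrt{\delta\,(E(u)+\delta)} .
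\end{equation*}
This proves the claim.

On $\Gamma_j$ we have $|e^{i(\vartheta+\theta_0)}-e^{i\theta}|\leq2|u|$. Comparing the directions of the $\C$-components of $V$ and $\gamma$, we also have $|e^{i\theta}-e^{i\epsilon_j\varphi}|\leq2|V-\gamma|$. Since $e^{i\epsilon_j\varphi}$ has zero $\mu$-average on $\Gamma_j$, it follows that
\begin{equation*}
L_j|m_j(1)|\leq2\int_{\Gamma_j}\big(|u|+|V-\gamma|\big)\,d\mu\leq C\sqrt\delta .\qedhere
\end{equation*}
\end{proof}

\subsection{The modulus and the remaining coefficients}

The next statement is the quantitative form of Theorem \ref{thm-A}, for any ratio of lengths.

\begin{prop}\label{prop-stability}
There is $\delta_0>0$, depending only on an upper bound for $|a|$, such that $\delta\leq\delta_0$ implies
\begin{equation*}
|T-T_a|+D_1+D_2\leq C\delta .
\end{equation*}
\end{prop}

\begin{proof}
Assume that $\delta\leq1$, and let $q=T/T_a$. By (\ref{eq-poincare}), the quadratic form
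\begin{equation*}
S(u)=E(u)-\sigma_1\Var(u)
\end{equation*}
is non-negative. As in \cite{FraSch1}, we evaluate it at the linear function $y$:
\begin{equation}\label{eq-Sy}
0\leq S(y)=2\pi T-\sigma_1\frac{L_1L_2}{L}T^2=2\pi T(1-\sigma_1q).
\end{equation}
Hence $q\leq1+\delta$.

Suppose now that $q<1$, and consider the harmonic function $Z=e^{i\vartheta}\cosh(y-q\tau_1)$. It satisfies $|Z|=\cosh(q\tau_j)$ on $\Gamma_j$, and
\begin{equation*}
E(Z)=2\pi\sum_j\tanh(q\tau_j)\cosh^2(q\tau_j),\qquad\int_{\partial\Sigma}|Z|^2\,d\mu=2\pi\sum_j\tanh(\tau_j)\cosh^2(q\tau_j).
\end{equation*}
Lemma \ref{lem-moment} gives $\Var(Z)\geq(1-C\delta)\int_{\partial\Sigma}|Z|^2\,d\mu$. Therefore
\begin{equation*}
\sigma_1(1-C\delta)\leq\max_j\frac{\tanh(q\tau_j)}{\tanh\tau_j}\leq1-c(1-q).
\end{equation*}
Since $1-\delta\leq\sigma_1\leq1$, this implies $1-q\leq C\delta$. In all cases, then, $|T-T_a|\leq C\delta$, and (\ref{eq-Sy}) gives $S(y)\leq C\delta$. We choose $\delta_0\leq1$ so small that $q\geq1/2$.

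To estimate $D_2$, we apply the Cauchy--Schwarz inequality to the form $S$; compare with \cite{KNPS}. Consider the harmonic function
\begin{equation*}
F=\sum_{k\geq1}\frac{\sinh(ky)}{k\sinh(kT)}\,\re\big(m_2(k)e^{ik\vartheta}\big),
\end{equation*}
which is smooth because $\mu$ has a smooth density. It vanishes on $\Gamma_1$, and
\begin{equation*}
\int_{\Gamma_2}F\,d\mu=L_2D_2,\qquad\int_\Sigma\langle\nabla y,\nabla F\rangle=0,\qquad S(F)\leq E(F)\leq\pi D_2\coth T .
\end{equation*}
On $\Gamma_2$, the function $y$ exceeds its $\mu$-average over $\partial\Sigma$ by $TL_1/L$. The bilinear form associated with $S$ thus takes the value
\begin{equation*}
S(y,F)=-\sigma_1\frac{TL_1}{L}L_2D_2=-2\pi\sigma_1qD_2 .
\end{equation*}
From $S(y,F)^2\leq S(y)S(F)$ we conclude that
\begin{equation*}
D_2\leq\frac{\coth T}{4\pi\sigma_1^2q^2}\,S(y)\leq C\delta .
\end{equation*}
The same argument, with $T-y$ in place of $y$, bounds $D_1$.
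\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
All quantities in the statement are scale invariant, so we may assume (\ref{eq-normalization}). Then $\sigma_1L=\Lambda_a/(1+\delta)$, and the deficit is
\begin{equation*}
d:=\frac{4\pi}{\tau_*}-\sigma_1L=(\Lambda_0-\Lambda_a)+\Lambda_a\frac{\delta}{1+\delta}.
\end{equation*}
Both terms on the right are non-negative, by Lemma \ref{lem-model} and Proposition \ref{prop-main}. In particular, (\ref{eq-FS}) holds.

It suffices to treat the case in which $d$ is smaller than a suitable absolute constant. Part (b) of Lemma \ref{lem-model} then gives $|a|\leq1$ and $a^2\leq Cd$, so all our constants are absolute. We also have $\delta\leq Cd\leq\delta_0$. Since $T_a$ is smooth and even in $a$, while $\alpha_2-\alpha_1$ is smooth and odd,
\begin{equation*}
|T_a-2\tau_*|+\Big(\frac{L_1-L_2}{L}\Big)^2\leq Ca^2\leq Cd .
\end{equation*}
Adding this to the estimate of Proposition \ref{prop-stability} completes the proof.
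\end{proof}

\subsection{Sharpness}\label{sect-sharp}

The flat cylinder $[0,T]\times S^1$ has $L_1=L_2$, $D_1=D_2=0$, and
\begin{equation*}
\sigma_1L=4\pi\min\{\tanh(T/2),\,2/T\}.
\end{equation*}
Its deficit is at most $C|T-2\tau_*|$, so the exponent of the modulus in Theorem \ref{thm-B} cannot be lowered. For catenoidal annuli with $a$ near zero, the deficit $\Lambda_0-\Lambda_a$ is comparable to $a^2$, while $|L_1-L_2|/L$ is comparable to $|a|$. The exponent of this term is therefore optimal too.

For the last two terms, consider the cylinder $[-\tau_*,\tau_*]\times S^1$ with a conformal metric whose length measure on both circles is
\begin{equation*}
d\mu_\varepsilon=\tanh\tau_*\,(1+\varepsilon\cos k\vartheta)\,d\vartheta,\qquad k\geq3 .
\end{equation*}
Then $m_j(k)=\varepsilon/2$, and the other coefficients of positive index vanish. We claim that the deficit is at most $C\varepsilon^2/k$ for $|\varepsilon|\leq c$, where the constants do not depend on $k$. This shows that neither the power of $D_j$ nor the order of the weight $1/k$ can be improved.

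Let $u$ have zero $\mu_0$-average. Write $u=u_0+u_1$, where $u_0$ lies in the first eigenspace of $\mu_0$ and $u_1$ is orthogonal to that eigenspace in $L^2(\mu_0)$. Then $E(u)=E(u_0)+E(u_1)$, and the gap to the next eigenvalue gives
\begin{equation*}
E(u)-\int_{\partial\Sigma}u^2\,d\mu_0\geq cE(u_1).
\end{equation*}
By Lemma \ref{lem-model}, $u_0$ contains only the frequencies $0$ and $\pm1$. Hence $u_0^2\cos k\vartheta$ has zero integral, and $u_0\cos k\vartheta$ contains only frequencies of absolute value at least $k-1$. By the trace inequality in $H^{1/2}$,
\begin{equation*}
\bigg|\int_{\partial\Sigma}u^2\cos k\vartheta\,d\mu_0\bigg|\leq\frac{C}{\sqrt k}\sqrt{E(u_0)E(u_1)}+CE(u_1).
\end{equation*}
For small $|\varepsilon|$, the last two inequalities give
\begin{equation*}
\int_{\partial\Sigma}u^2\,d\mu_\varepsilon\leq\Big(1+\frac{C\varepsilon^2}{k}\Big)E(u).
\end{equation*}
Every function differs from such a $u$ by a constant, so $\sigma_1(\mu_\varepsilon)\geq1-C\varepsilon^2/k$. Since $L=4\pi/\tau_*$ for all $\varepsilon$, the claim follows.

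\end{document}
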